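\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremstar}{Theorem \ref{thm:main}*}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hv}{\widehat v}
\newcommand{\hg}{\widehat g}

\begin{document}

\title{Criticality of the Annihilating Pool}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; Secondary 80A22, 82C24}
\keywords{Pool model, multiparticle diffusion limited aggregation, Stefan problem,
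boundary layer, entropy}

\begin{abstract}
A ball in $\R^d$, $d\ge2$, is surrounded by a Poisson cloud of random walkers of
density $\lambda$. Each walker that jumps into the ball adds one unit to its volume, and
the walkers covered by this expansion are destroyed. Cai, Procaccia and Zhang
conjectured that, in the plane, this annihilating Pool model grows at linear speed at the
critical density. We disprove the conjecture and find the exact growth law. The radius
$R(t)$ grows linearly if and only if $\lambda>1$, and at $\lambda=1$, almost surely,
\[
 \lim_{t\to\infty}t^{-2/3}R(t)=\Big(\frac{9(2d-1)}{16\sqrt2}\Big)^{1/3}.
\]
Thus the exponent does not depend on the dimension and, unlike for critical fronts on the
line, the limit is deterministic. The proof extends the boundary layer matching of Dembo
and Tsai to a front that loses mass. An entropy estimate supplies the regularity needed
to compute the loss.
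\end{abstract}

\maketitle

\section{Introduction}

Let a ball of radius $r(t)$ in $\R^d$ grow according to the Stefan problem
\begin{subequations}\label{eq:stefan}
\begin{align}
 &\partial_tu_*=\tfrac12\Delta u_*\quad\text{for }|x|>r(t),\qquad u_*(0,\cdot)=\lambda,\\
 &r'(t)=\tfrac12\partial_{|x|}u_*\quad\text{for }|x|=r(t),\label{eq:stefan:b}\\
 &u_*=\mu\,r'(t)\quad\text{for }|x|=r(t).\label{eq:stefan:c}
\end{align}
\end{subequations}
Here $u_*$ is the density of diffusing particles, and \eqref{eq:stefan:b} converts those
that reach the ball into volume. If $\mu=0$, no mass is lost. If $\mu>0$, the advancing
boundary also overruns particles, at rate $\mu r'(t)^2$ per unit area, and gains nothing
from them. We call this loss \emph{friction}. A slow front feels little friction. At the
density $\lambda=1$, however, the cloud holds exactly the mass needed to fill space, and
even a small loss can determine the growth.

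We study a particle system in which friction arises from the microscopic rule. Fix
$d\ge2$. Write $\Ball(z,r)$ for the closed ball, $V(r)$ for its volume and $S(r):=V'(r)$
for its surface area, and define $r_k$ by $V(r_k)=k+1$. Let $Y$ be the random walk on
$\R^d$ that starts at $0$, jumps at rate one, and has standard Gaussian jumps. Particles
start from a Poisson process of intensity $\lambda>0$ on $\R^d$ and move as independent
copies of $Y$. The pool is the ball $\Ball(0,R(t))$. Initially $R(0)=r_0$, and the
particles inside the pool are removed. Set $\tau_0:=0$. For $k\ge1$, let $\tau_k$ be the
first time after $\tau_{k-1}$ at which a remaining particle jumps into
$\Ball(0,r_{k-1})$. At that time the radius increases to $r_k$, and all particles in
$\Ball(0,r_k)$ are removed. Thus
\[
 R(t)=r_{A(t)},\qquad A(t):=\#\{k\ge1:\tau_k\le t\}.
\]
The arriving particle adds one unit of volume. Those covered by the new shell add nothing.
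This is the \textbf{annihilating Pool model}.

The Pool model was introduced, for $d=2$, by Cai, Procaccia and Zhang \cite{CPZ} as a
rotationally symmetric analogue of multiparticle diffusion limited aggregation (MDLA).
They treat the version in which the covered particles also add to the volume. They show
that it explodes for $\lambda>1$, that it is diffusive up to logarithms for $\lambda<1$,
and that at $\lambda=1$ it does not explode while $\limsup R(t)/t^{\zeta}=\infty$ for
every $\zeta<1$. In their third open problem \cite[Section~1.3]{CPZ} they propose the
version with annihilation, as in MDLA. They note that their subcritical bounds carry over,
ask for the critical behavior, and conjecture growth at linear speed. We know of no
earlier result on this question.

More is known on the line. One-dimensional MDLA is diffusive for $\lambda<1$ \cite{KS}
and linear for $\lambda>1$ \cite{Sly}. Dembo and Tsai \cite{DT} removed the friction from
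that model. They proved that the resulting critical front grows like $t^{2/3}$, with a
random limit driven by the initial fluctuations. Their method was applied to subcritical
Brownian systems in \cite{BFH}. For critical MDLA itself, Elboim, Nam and Sly \cite{ENS}
obtained the exponent $\frac23$ and a different random limit; see also the heuristics in
\cite{SR}. For lattice MDLA in $d\ge2$, where the shape is free, linear growth is known at
high density \cite{Sly,SS}.

Our first result locates the transition. Let $W$ be the first coordinate of $Y$, and set
\[
 \pi(w):=\Pr\big(W(s)\le ws\text{ for all }s\ge0\big),\qquad w>0 .
\]
By Lemma~\ref{lem:linear} below, $\pi$ is a continuous increasing bijection from
$(0,\infty)$ onto $(0,1)$.

\begin{proposition}\label{prop:noncrit}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] If $\lambda<1$, then $\limsup_{t\to\infty}R(t)/\sqrt t<\infty$ almost surely.
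\item[(b)] If $\lambda>1$, then $R(t)/t\to v_\lambda$ almost surely, where $v_\lambda>0$
solves $\pi(v_\lambda)=1-1/\lambda$. Moreover $v_\lambda\sim(\lambda-1)/\sqrt2$ as
$\lambda\downarrow1$.
\end{enumerate}
\end{proposition}

The proof is in the Appendix. Our main result concerns the critical density.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\lambda=1$. Almost surely, as $t\to\infty$,
\[
 R(t)=c_d\,t^{2/3}\big(1+O(t^{-1/40})\big),\qquad
 c_d:=\Big(\frac{9(2d-1)}{16\sqrt2}\Big)^{1/3}.
\]
In particular, in the plane $t^{-2/3}R(t)\to\frac{3}{2\sqrt2}$, and the conjecture of
linear growth is false.
\end{theorem}

\begin{remark}
The exponent agrees with that of \cite{DT,ENS}, but its origin is different. At radius
$r$, the particle count fluctuates by order $r^{d/2}$, whereas friction has destroyed
order $r^{d-1/2}$ particles. These orders coincide for $d=1$. For $d\ge2$ friction
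dominates, which is why the limit is deterministic.
\end{remark}

\begin{remark}
We use the jump dynamics of \cite{CPZ} throughout. For Brownian particles the density
vanishes at the boundary and friction is of a different order. We make no claim about that
variant. The error exponent $\frac1{40}$ is not optimized.
\end{remark}

\subsection{A PDE heuristic for Theorem~\ref{thm:main}}\label{sec:heur}

The key idea of \cite{DT} is to balance two quantities. One is the mass that the front
lacks. The other is the mass $G$ missing from the boundary layer ahead of it. For a
superdiffusive front of speed $v$, the density at distance $y$ from the boundary is close
to the traveling wave $1-e^{-2vy}$, so
\begin{equation}\label{eq:heur1}
 G\approx\frac{S(r)}{2v}.
\end{equation}
In \cite{DT} the lacking mass is read off from the initial condition. Here it is produced
by the motion itself. At distances $y$ of order one the density is about $2vH(y)$, where
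$H$ is the harmonic function of the walk killed at the boundary, normalized by
$H(y)\sim y$ at infinity. For Gaussian jumps $H(0)=1/\sqrt2$. So each new shell of unit
volume destroys $\sqrt2v$ particles on average. This is \eqref{eq:stefan:c} with
$\mu=\sqrt2$, and the balance reads
\begin{equation}\label{eq:heur2}
 \frac{dG}{dr}\approx\sqrt2\,v\,S(r).
\end{equation}
Multiplying \eqref{eq:heur1} by \eqref{eq:heur2} eliminates $v$ and gives
$d(G^2)/dr\approx\sqrt2S(r)^2$. Hence
\begin{equation}\label{eq:gamma}
 \frac1{2v}\approx\frac GS\approx\gamma\sqrt r,\qquad
 \gamma:=\Big(\frac{\sqrt2}{2d-1}\Big)^{1/2},
\end{equation}
and $t\approx\frac43\gamma r^{3/2}$, which is Theorem~\ref{thm:main}. Condition
\eqref{eq:stefan:c} is known in the theory of solidification as kinetic undercooling, and
the law $t^{2/3}$ for flat deterministic fronts at unit undercooling is familiar there;
see \cite{LBT} and its references.

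The difficulty is that the loss $\sqrt2\int v^2S\,dt$ is quadratic in the speed. The
monotonicity of \cite{DT} relies on exact mass conservation, and it allows one to avoid
any estimate on the regularity of the front. We need such an estimate, since a front that
moved in bursts would lose more than \eqref{eq:heur2} predicts. We first compare with
linear trajectories, which fixes all orders of magnitude up to factors $r^{o(1)}$. We then
exclude bursts by means of the entropy of the boundary layer.

Three further ideas are borrowed. The conditional Poisson structure of the cloud is
attributed to Kurtz in \cite{KS}; see also \cite[Theorem~1]{CPZ}. The monotonicity of the
speed in the past increments of the front is used in \cite{Sly}. The entropy identity is
that of Calvez, Hawkins, Meunier and Voituriez \cite{CHMV} for a model of cell
polarization at critical mass. We prove the versions that we use.

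\section{Overview of the Proof}\label{sec:overview}

Constants $c,C$ may depend on $d$, $\lambda$ and auxiliary exponents. In almost sure
statements, the constants in $O(\cdot)$ and the threshold implicit in ``large'' may be
random. Whenever a probability refers to $Y$, $W$ or a Brownian motion $B$, these
processes are independent of the pool and the trajectory $R$ is held fixed.

Define the hitting times and the backward increments
\[
 T(r):=\inf\{t:R(t)\ge r\},\qquad \Delta_t(s):=R(t)-R(t-s).
\]
For $y>0$ let
\begin{equation}\label{eq:u}
 u(t,y):=\Pr\big(|(R(t)+y)e_1+Y(s)|>R(t-s)\text{ for all }s\in[0,t]\big),
\end{equation}
and let $u(t,y):=0$ for $y\le0$. Given the history of $R$, the density of particles at
distance $y$ from the pool will be $\lambda u(t,y)$. With $\xi$ a standard Gaussian vector,
put
\[
 k_r(y):=(1+y/r)^{d-1}\,\Pr\big(|(r+y)e_1+\xi|\le r\big).
\]
The \textbf{speed} $v$ and the \textbf{arrival rate} $a$ are
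\begin{equation}\label{eq:v}
 v(t):=\lambda\int_0^\infty u(t,y)\,k_{R(t)}(y)\,dy,\qquad a(t):=S(R(t))\,v(t).
\end{equation}
The \textbf{depth} $g$ and the \textbf{boundary layer term} $G$ are
\begin{equation}\label{eq:g}
 g(t):=\int_0^\infty(1-u(t,y))\Big(1+\frac y{R(t)}\Big)^{d-1}dy,\qquad G(t):=S(R(t))\,g(t).
\end{equation}
Finally, the \textbf{friction} at the $k$-th arrival and the \textbf{noise term} are
\[
 p_k:=\lambda\int_{r_{k-1}<|x|\le r_k}u(\tau_k^-,|x|-r_{k-1})\,dx,\qquad
 M(t):=A(t)-\int_0^ta(s)\,ds .
\]
The integral defining $p_k$ is over a set of volume one. Between arrivals, $u$ evolves
under a killed walk with bounded jump rate. Hence $u$ and $v$ are continuous in $t$ on
each $[\tau_k,\tau_{k+1})$ and have left limits.

Inverting the relation between $t$ and $R(t)$ shows that Theorem~\ref{thm:main} follows
from the next statement, since $c_d=(3/(4\gamma))^{2/3}$ and $\frac2{75}>\frac1{40}$.

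\begin{theoremstar}
Let $\lambda=1$ and let $\gamma$ be as in \eqref{eq:gamma}. Almost surely, with $R=R(t)$,
\[
 g(t)=\gamma R^{1/2}\big(1+O(R^{-1/25})\big),\qquad
 t=\tfrac43\gamma R^{3/2}\big(1+O(R^{-1/25})\big).
\]
\end{theoremstar}

The starting point is the following counterpart of the flux decomposition of \cite{DT}.

\begin{proposition}\label{prop:flux}
Let $\lambda>0$. Almost surely all $\tau_k$ are finite and $\tau_k\to\infty$. The variables
$E_k:=\int_{\tau_k}^{\tau_{k+1}}a(s)\,ds$, $k\ge0$, are independent standard exponentials,
$M$ is a local martingale in the filtration of $A$, and
\begin{equation}\label{eq:flux}
 \lambda G(t)=\sum_{k\le A(t)}p_k-(\lambda-1)A(t)-M(t).
\end{equation}
\end{proposition}

At $\lambda=1$, \eqref{eq:flux} says that the boundary layer equals the accumulated
friction, up to noise. We next determine the orders of magnitude.

\begin{proposition}\label{prop:apriori}
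Let $\lambda=1$ and $\e\in(0,\frac1{10})$. Almost surely, for all large $t$, with $R=R(t)$,
\[
 v(t)\le R^{-1/2+\e},\qquad g(t)\le R^{1/2+\e},\qquad R^{3/2-\e}\le t\le R^{3/2+\e}.
\]
\end{proposition}

The last ingredient makes \eqref{eq:heur1} and \eqref{eq:heur2} precise.

\begin{proposition}\label{prop:layer}
Let $\lambda=1$. Almost surely,
\begin{equation}\label{eq:layer:p}
 p_k=\sqrt2\,v(\tau_k^-)+O\big(r_k^{-1/2-1/9}\big),
\end{equation}
and for all large integers $n$,
\begin{equation}\label{eq:layer:g}
 \int_{T(n)}^{T(2n)}|2v(t)g(t)-1|\,dt\le n^{3/2-1/20}.
\end{equation}
\end{proposition}

\subsection*{Outline of the rest of this article}
Section~\ref{sec:tools} proves Proposition~\ref{prop:flux} and collects estimates valid at
all densities. Sections~\ref{sec:speed} and~\ref{sec:layer} prove
Propositions~\ref{prop:apriori} and~\ref{prop:layer}. Section~\ref{sec:proof} combines
them, and Appendix~\ref{sec:app} treats $\lambda\ne1$.

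\section{Basic Tools}\label{sec:tools}

Let $\zeta$ be a standard normal variable and $\Phi(y):=\Pr(\zeta>y)$. For $\rho>0$ and
$z\in\R^d$,
\begin{equation}\label{eq:flat}
 \rho+z_1\le|\rho e_1+z|\le\rho+z_1+\frac{|z|^2}{2\rho}.
\end{equation}
Applying this with $z=\xi$ gives, for $r\ge r_0$,
\begin{equation}\label{eq:k}
 k_r(y)\le(1+y/r)^{d-1}\Phi(y),\qquad
 \int_0^\infty(1+y)\,|k_r(y)-\Phi(y)|\,dy\le\frac Cr .
\end{equation}
In particular, we may fix a constant $C_0$ such that $v(t)\le C_0/2$ for all $t$.

The law of $|x+\xi|$ is stochastically increasing in $|x|$. Coupling the radial parts of
two walks with the same jump times shows that $u(t,y)$ is non-decreasing in $y$.

Since $\Ex|Y(s)|^{2j}\le C_j(1+s)^j$ for every $j$, Doob's inequality on dyadic time
intervals gives, for all $\e,K>0$ and large $n$,
\begin{equation}\label{eq:tail}
 \Pr\big(|Y(s)|^2\le n^\e(1+s)\text{ for all }s\le n^2\big)\ge1-n^{-K}.
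\end{equation}
The same bound holds for Brownian motion.

\begin{proof}[Proof of Proposition~\ref{prop:flux}]
Let the particles keep walking after their removal. Their paths form a Poisson process
with intensity $\nu:=\lambda\int\Pr(x+Y\in\cdot\,)\,dx$. Fix a trajectory $R$. The walk is
reversible with respect to Lebesgue measure. Hence, under $\nu$, the paths that avoid the
pool during $[0,t]$ have density $\lambda u(t,|x|-R(t))$ at time $t$. It follows that
\begin{equation}\label{eq:nu}
 \nu\big(\text{paths that meet the pool during }[0,t]\big)=\lambda\big(V(R(t))+G(t)\big).
\end{equation}
This quantity is finite and equals $\lambda$ at $t=0$. It increases at rate $a(t)$ between
arrivals, and it jumps by $p_k$ at $\tau_k$. Since $V(R(t))=1+A(t)$, we obtain
\eqref{eq:flux}.

We show by induction that, given $\tau_1,\dots,\tau_k$, the paths remaining after time
$\tau_k$ form a Poisson process whose intensity is $\nu$ restricted to the paths that
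avoid the pool during $[0,\tau_k]$. This is clear for $k=0$. Assume it for $k$. The
entrance times of the remaining paths into $\Ball(0,r_k)$ then form a Poisson process on
$(\tau_k,\infty)$. Its intensity is $a(t)\,dt$, computed with the radius kept at $r_k$.
The total intensity is infinite, because
$\Ex\vol\bigcup_{s\le t}\Ball(Y(s),r_0)\to\infty$. So $\tau_{k+1}<\infty$, the arrivals
have intensity $a$, and $E_k$ is conditionally a standard exponential. Given also
$\tau_{k+1}$, the paths that have not yet entered are Poisson with the correspondingly
restricted intensity. Deleting those in the new shell is one more restriction, which
completes the induction.

Finally, $\tau_{k+1}-\tau_k\ge E_k/(C_0S(r_k))$ and $S(r_k)\le C(k+1)$, so
$\tau_k\to\infty$.
\end{proof}

Let $\Lambda(t):=\int_0^ta$. By the law of large numbers, $\Lambda(t)\sim A(t)\asymp R(t)^d$.
If $\phi$ is bounded and predictable and $\beta>\frac12$, then
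$\int(1+\Lambda)^{-\beta}\phi\,dM$ has a bounded bracket and therefore converges.
Kronecker's lemma gives, almost surely,
\begin{equation}\label{eq:mart}
 \int_0^t\phi\,dM=O\big(R(t)^{d/2+1/10}\big).
\end{equation}
We also need a local bound on the noise.

\begin{lemma}\label{lem:noise}
Almost surely, for all large $t'$, all $t\ge t'$ and all $\eta\in(0,1]$,
\[
 \Big|R(t)-R(t')-\int_{t'}^tv\Big|\le\eta\int_{t'}^tv+\frac{C\log R(t')}{\eta\,R(t')}.
\]
\end{lemma}

\begin{proof}
Write $S_i:=S(r_i)$. Then $\int_{\tau_i}^{\tau_{i+1}}v=E_i/S_i$ and
$r_{i+1}-r_i=(1+O(1/i))/S_i$. By Bernstein's inequality and Borel--Cantelli, almost surely,
for all large $j$ and all $k\in[j,2j]$,
\[
 \Big|\sum_{i=j}^k\frac{E_i-1}{S_i}\Big|
 \le C\,\frac{\sqrt{(k-j+1)\log j}+\log j}{S_j}
 \le\frac\eta4(r_{k+1}-r_j)+\frac{C\log j}{\eta S_j}.
\]
In particular $E_j\le C\log j$, which controls incomplete intervals at both ends of
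$[t',t]$. Now sum over dyadic blocks of indices and use $S_j\ge cr_j$, valid for $d\ge2$.
This gives the claim with $\frac\eta2(R(t)-R(t'))$ in place of $\eta\int_{t'}^tv$.
Rearranging gives the stated form.
\end{proof}

We turn to flat fronts of constant speed $w>0$. Define
\[
 q_w(y):=\Pr\big(y+W(s)+ws>0\text{ for all }s\ge0\big),
\]
so that $q_w(y)=0$ for $y\le0$. For $y>0$ let $\sigma_y:=\inf\{s:y+W(s)\le0\}$ and
\[
 H(y):=y+\Ex|y+W(\sigma_y)|,\qquad H(0):=H(0^+).
\]
Thus $H(0)$ is the mean ladder height of a standard Gaussian walk. For a symmetric walk
with continuous steps of variance one, Spitzer's formula \cite[Section~XVIII.5]{Feller}
gives
\begin{equation}\label{eq:H0}
 H(0)=1/\sqrt2 .
\end{equation}

\begin{lemma}\label{lem:linear}
The function $q_w(y)$ is jointly continuous in $w,y>0$, and $q_w(0^+)=\pi(w)$. The function
$\pi$ is continuous and strictly increasing from $0$ to $1$, and
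\begin{equation}\label{eq:balance}
 \int_0^\infty q_w(y)\Phi(y)\,dy=w\,(1-\pi(w)).
\end{equation}
For $w\le2C_0+1$ and $y,s_0>0$,
\begin{gather}
 \pi(w)\ge cw,\qquad q_w(y)+q_w'(y)\le Cw(1+y),\label{eq:qbounds}\\
 \Pr\big(y+W(s)+ws>0\text{ for all }s\le s_0\big)\le q_w(y)+e^{-cw^2s_0}.\label{eq:horizon}
\end{gather}
As $w\to0$ we have $q_w(y)/(2w)\to H(y)$ and $\pi(w)/w\to\sqrt2$. The function $H$ is
locally Lipschitz on $[0,\infty)$, and
\begin{equation}\label{eq:H}
 H(y)+|H'(y)|\le C(1+y),\qquad 2\int_0^\infty H(y)\Phi(y)\,dy=1 .
\end{equation}
Finally, for $h\ge1$ and $y>0$,
\begin{equation}\label{eq:kill}
 \Pr(\sigma_y>h)+\big|\Ex[y+W(h);\sigma_y>h]-H(y)\big|\le C(1+y)h^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta>0$ solve $e^{\theta^2/2}-1=\theta w$. Then $\theta\asymp w$ for bounded $w$,
and $\theta/w\to2$ as $w\to0$. Let $\sigma$ be the first time at which $y+W(s)+ws\le0$, and
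let $\chi\ge0$ be the overshoot below zero. The crossing occurs by a Gaussian jump, and
$\Phi$ is log-concave. So, given $\sigma<\infty$, the overshoot is stochastically dominated
by $|\zeta|$. The same is true for $w=0$. Optional stopping for the martingale
$e^{-\theta(y+W(s)+ws)}$ yields
\begin{equation}\label{eq:wald}
 q_w(y)=1-e^{-\theta y}+\Ex\big[e^{\theta\chi}-1;\sigma<\infty\big].
\end{equation}
Hence $1-e^{-\theta y}\le q_w(y)\le Cw(1+y)$. As $w\to0$, the overshoot converges almost
surely to $|y+W(\sigma_y)|$, so \eqref{eq:wald} also gives $q_w(y)/(2w)\to H(y)$.

Let $Z_w:=\sup_{s}(-W(s)-ws)$. It has exponential tails, and it is non-increasing and
continuous in $w$. Conditioning on the first jump shows that $Z_w$ has the law of
$(Z_w+\zeta-wE)_+$, where $E$ is a standard exponential and the three variables are
independent. Therefore
\[
 q_w(y)=\Ex\,\Phi(Z_w-wE-y)=\Ex\,q_w(y+wE+\zeta)\quad(y>0),\qquad
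 \pi(w)=\Ex\,\Phi(Z_w-wE).
\]
The assertions on continuity and monotonicity follow. So do the bounds
$\pi(w)\ge\Phi(1)q_w(1)\ge cw$ and $q_w'(y)=\Ex[\zeta q_w(y+wE+\zeta)]\le Cw(1+y)$.
Taking means in the distributional identity, and using the lack of memory of $E$, gives
\[
 w=\Ex(Z_w+\zeta-wE)_-=\Ex(Z_w+\zeta)_-+w\pi(w).
\]
This is \eqref{eq:balance}. Dividing \eqref{eq:balance} and \eqref{eq:qbounds} by $w$ and
letting $w\to0$ proves \eqref{eq:H}. By \eqref{eq:H0}, it also proves
$\pi(w)/w\to\sqrt2$.

The process $\exp(-\frac\theta2(W(s)+ws)+\frac14\theta ws)$ is a supermartingale. Hence
$W(s)+ws\le0$ for some $s\ge s_0$ with probability at most $e^{-\theta ws_0/4}$. This gives
\eqref{eq:horizon}.

For \eqref{eq:kill}, take $w=c'h^{-1/2}$ with $c'=C_0\wedge1$. The Markov property gives
$q_w(y)\ge\Pr(\sigma_y>h)\,q_w(wh)\ge c\,\Pr(\sigma_y>h)$, which bounds the first term. By
optional stopping, the second term equals $\Ex[\,|y+W(\sigma_y)|;\sigma_y>h]$, and this is
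at most $C\,\Pr(\sigma_y>h)$.
\end{proof}

The next lemma compares the pool with a linear trajectory.

\begin{lemma}\label{lem:compare}
Fix $\e\in(0,\frac1{10})$. Almost surely, the following holds for all large $n$. Let
$w\in(0,C_0]$, $\eta\in(0,1]$ and $s_0\in(0,n^2]$. Suppose that $t-s_0\ge T(n)$ and that
$v\le w$ on $[t-s_0,t)$. Put $w':=(1+\eta)w+n^{\e-1}$ and $\delta:=n^{\e-1}/\eta$. Then
\begin{equation}\label{eq:compare:u}
 u(t,y)\le q_{w'}(y+\delta)+e^{-cw^2s_0}+n^{-10}\qquad\text{for all }y>0 .
\end{equation}
If $\delta\le1$, then also
\begin{equation}\label{eq:compare:v}
 v(t)\le\lambda w'(1-\pi(w'))+C\big(w'\delta+e^{-cw^2s_0}+n^{-10}\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:noise}, on the event in \eqref{eq:tail} we have
\[
 \Delta_t(s)+\frac{|Y(s)|^2}{2R(t)}\le w's+\delta\qquad\text{for all }s\le s_0 .
\]
By \eqref{eq:flat}, the event in \eqref{eq:u} then forces $y+\delta+W(s)+w's>0$ for all
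$s\le s_0$. So \eqref{eq:horizon} gives \eqref{eq:compare:u}. Insert this into
\eqref{eq:v} and use \eqref{eq:k}, \eqref{eq:balance}, \eqref{eq:qbounds} and
$1/n\le\delta$ to obtain \eqref{eq:compare:v}.
\end{proof}

\section{Bounding the Speed: Proof of Proposition~\ref{prop:apriori}}\label{sec:speed}

From here to the end of Section~\ref{sec:proof} we take $\lambda=1$. Since $\e$ is
arbitrary, it suffices to prove Proposition~\ref{prop:apriori} up to constant factors.

\medskip\noindent\textbf{Step 1: friction slows a fast front.}
Choose $c_1\le1/C_0$ such that $\pi(w)\ge c_1w$ for $w\le2C_0+1$. Let $n$ be large and put
$w_*:=n^{-1/2+\e}$. For $w\in[w_*,C_0]$, apply Lemma~\ref{lem:compare} with
\[
 \eta=c_1w/4,\qquad s_0=s_0(w):=n^\e w^{-2}.
\]
Here $n^{\e-1}\le n^{-\e}w^2$, so $\delta\le Cn^{-\e}w$ and
$w\le w'\le w(1+c_1w/4+n^{-\e}w)$. Thus, whenever $t-s_0(w)\ge T(n)$ and $v\le w$ on
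$[t-s_0(w),t)$,
\begin{equation}\label{eq:slow}
 v(t)\le w'(1-c_1w)+Cn^{-\e}w^2\le w\,(1-c_1w/2).
\end{equation}
Set $w_0:=C_0$ and $t_0:=T(n)$, and define
\[
 w_{j+1}:=w_j(1-c_1w_j/2),\qquad t_{j+1}:=t_j+s_0(w_j).
\]
Let $J$ be the first index with $w_J<w_*$. By \eqref{eq:slow} and induction, $v\le w_j$ on
$[t_j,\infty)$ for all $j\le J$. Since $1/w_{j+1}\ge1/w_j+c_1/2$, we have $J\le C/w_*$.
Therefore
\[
 \int_{t_0}^{t_J}v\le\sum_{j<J}\frac{n^\e}{w_j}\le\frac{Cn^\e}{w_*^2}=Cn^{1-\e}.
\]
Lemma~\ref{lem:noise} now gives $R(t_J)<2n$. So $v(t)\le n^{-1/2+\e}$ whenever
$R(t)\ge2n$, which is the bound on $v$. Using Lemma~\ref{lem:noise} once more,
\begin{equation}\label{eq:spacing}
 T(2r)-T(r)\ge c\,r^{3/2-\e}\qquad\text{for all large }r .
\end{equation}
In particular $t\ge cR(t)^{3/2-\e}$ for large $t$.

\medskip\noindent\textbf{Step 2: the depth.}
For large $k$ we have $r_k-r_{k-1}\le1$. By the monotonicity of $u$ and \eqref{eq:k},
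\[
 p_k\le u(\tau_k^-,1)\le Cv(\tau_k^-)\le Cr_k^{-1/2+\e}.
\]
Summing, and using \eqref{eq:flux} and \eqref{eq:mart}, we get $G=O(R^{d-1/2+\e})$. This is
the bound on $g$.

\medskip\noindent\textbf{Step 3: a shallow layer forces motion.}
Let $R=R(t)$ and $1\le s\le t\wedge R^2$. Keeping only the constraint at time $s$ in
\eqref{eq:u},
\begin{align*}
 G(t)&\ge\Ex\vol\big(\Ball(Y(s),R-\Delta_t(s))\setminus\Ball(0,R)\big)\\
 &\ge S(R)\big(c\,\Ex[|Y(s)|\wedge R]-\Delta_t(s)\big)
 \ge S(R)\big(c\sqrt s-\Delta_t(s)\big).
\end{align*}
Take $s=s_1:=C_1n^{1+2\e}$ with $C_1$ a large constant. For $t\in[T(n/4),T(2n)]$ this
choice is admissible by \eqref{eq:spacing}, and Step 2 gives
\begin{equation}\label{eq:advance}
 \Delta_t(s_1)\ge n^{1/2+\e}\qquad\text{for all }t\in[T(n/4),T(2n)].
\end{equation}
Hence $T(2n)-T(n)\le Cn^{1/2-\e}s_1\le Cn^{3/2+\e}$. Summing over dyadic $n$ gives
$t=O(R(t)^{3/2+\e})$. This completes the proof. \qed

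\section{Boundary Layer Estimate: Proof of Proposition~\ref{prop:layer}}\label{sec:layer}

We compare $u$ with a Brownian boundary layer ahead of a flat front of prescribed speed
$b$. The following lemma contains what we need about the latter. Its second part says
that, if the flux $\hv$ into the front is close to $b$, then \eqref{eq:heur1} holds at most
times.

\begin{lemma}\label{lem:entropy}
Let $w>0$, let $b:[t_0,\infty)\to[0,w]$ be smooth, and let $B$ be a standard Brownian
motion on $\R$. Define
\[
 U(t,y):=\Pr\Big(y+B(s)+\int_{t-s}^tb>0\text{ for all }s\in[0,t-t_0]\Big).
\]
For $t>t_0$ and $y\ge0$ put $m:=\partial_yU$, and set
\[
 \hv(t):=\tfrac12m(t,0),\qquad \hg(t):=\int_0^\infty y\,m\,dy,\qquad
 m_2(t):=\int_0^\infty y^2m\,dy .
\]
There is a universal $C$ such that, for $t,t'\ge t_0+w^{-2}$ and $y\ge0$,
\begin{equation}\label{eq:reg}
 0\le m\le Cw,\qquad|U(t,y)-2\hv(t)y|\le C(wy)^{3/2},\qquad
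 |\hv(t)-\hv(t')|\le Cw\,(w^2|t-t'|)^{1/4}.
\end{equation}
Moreover, for $t_0+w^{-2}\le t_1<t_2$,
\begin{equation}\label{eq:entropy}
 \int_{t_1}^{t_2}\frac{(2\hv\hg-1)^2}{m_2}\,dt
 \le2\log\big(Cw\,\hg(t_2)\big)+4\int_{t_1}^{t_2}\hv\,|b-\hv|\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The function $U$ solves $U_t=\frac12U_{yy}+bU_y$ on $y>0$, with $U(t,0)=0$, and it is
smooth up to the boundary for $t>t_0$. By scaling we may assume $w=1$. We use the local
$W^{2,1}_6$ estimate up to a flat boundary, together with the parabolic Sobolev embedding
\cite[Section~IV.10 and Lemma~II.3.3]{LSU}. For a solution with $|U|\le1$, $|b|\le1$ and
zero boundary values, these give a universal bound, for $t\ge t_0+1$, on $U_y$ and on its
H\"older seminorms of order $\frac12$ in $y$ and $\frac14$ in $t$. This is \eqref{eq:reg}.

The function $m(t,\cdot)$ is a probability density. It decays at a Gaussian rate, as do its
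derivatives. It satisfies $m_t=(\frac12m_y+bm)_y$, and $\frac12m_y+bm=U_t=0$ at $y=0$. Let
$\mathcal E(t):=\int m\log m\,dy$. Integration by parts gives
\begin{equation}\label{eq:dE}
 \mathcal E(t_2)-\mathcal E(t_1)
 =\int_{t_1}^{t_2}\Big(-\frac12\int_0^\infty\frac{m_y^2}m\,dy+2b\hv\Big)dt .
\end{equation}
To justify this, test the equation with $\log(m+\delta)$ and let $\delta\downarrow0$ by
monotone convergence. Since $\int m_y\,dy=-2\hv$,
\[
 D:=\int_0^\infty\frac{(m_y+2\hv m)^2}m\,dy=\int_0^\infty\frac{m_y^2}m\,dy-4\hv^2 .
\]
So \eqref{eq:dE} becomes
\[
 \int_{t_1}^{t_2}D\,dt=2\mathcal E(t_1)-2\mathcal E(t_2)+4\int_{t_1}^{t_2}\hv\,(b-\hv)\,dt .
\]
By \eqref{eq:reg}, $\mathcal E(t_1)\le\log(Cw)$. Among densities on $(0,\infty)$ with a
given mean, the exponential minimizes $\mathcal E$, so $\mathcal E(t_2)\ge-1-\log\hg(t_2)$.
Finally, $\int y\,(m_y+2\hv m)\,dy=2\hv\hg-1$, and Cauchy--Schwarz gives
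$(2\hv\hg-1)^2\le m_2D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:layer}]
Fix $\e:=10^{-3}$, let $n$ be large, and put
\[
 w:=n^{-1/2+\e},\qquad s_0:=n^{1+3\e},\qquad\kappa:=n^{5\e},\qquad t_0:=T(n/4).
\]
Apply Proposition~\ref{prop:apriori} and \eqref{eq:spacing} with $\e/2$. We obtain
\begin{equation}\label{eq:window}
 v\le w\ \text{ and }\ g\le n^{1/2+\e}\ \text{ on }[t_0,T(2n)],\qquad T(2n)\le n^{3/2+\e},
\end{equation}
and both $T(n/2)-t_0$ and $T(n)-T(n/2)$ exceed $n^{3/2-\e}$. Choose a smooth
$b:[t_0,\infty)\to[0,w]$ with $\int_{t_0}^{T(2n)}|b-v|\le1/n$. Let $U,\hv,\hg,m_2$ be as in
Lemma~\ref{lem:entropy}, and write $f_t(s):=\int_{t-s}^tb$.

We use the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}: a centered walk whose steps have
variance one and exponential moments can be coupled with $B$ so that their distance over
$N$ steps exceeds $C\log N+x$ with probability at most $Ce^{-cx}$. Apply it to $W$ at
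integer times and combine it with \eqref{eq:tail}. For any fixed $K$, we obtain an event
$\Omega_n$ for $(Y,B)$, of probability at least $1-n^{-K}$, on which
\begin{equation}\label{eq:Omega}
 |W(s)-B(s)|\le n^\e,\qquad|Y(s)|^2\vee B(s)^2\le n^{\e/4}(1+s)\qquad\text{for all }s\le n^2 .
\end{equation}
We take $K$ large in terms of $d$.

\medskip\noindent\textbf{Step 1: comparison at large distances.}
Let $t\in[T(n/2),T(2n)]$. We first discard the remote past. We claim that
\begin{equation}\label{eq:remote}
 \Delta_t(s)\ge n^{\e/4}\sqrt s\qquad\text{for all }s\in[s_0,t].
\end{equation}
If $t-s\ge t_0$, iterating \eqref{eq:advance} gives
$\Delta_t(s)\ge csn^{-1/2-\e}\ge cn^{\e/2}\sqrt s$. Otherwise $\Delta_t(s)\ge n/4$, while
$s\le n^{3/2+\e}$. This proves \eqref{eq:remote}. By Lemma~\ref{lem:noise}, we also have
$f_t(s)\ge\frac13n^{\e/4}\sqrt s$ for $s\in[s_0,t-t_0]$. So on $\Omega_n$, for every $y>0$,
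the constraints with $s\ge s_0$ in the definitions of $u(t,y)$ and $U(t,y)$ hold
automatically.

For $s\le s_0$, Lemma~\ref{lem:noise} with $\eta=n^{-1/2}$ gives
$|\Delta_t(s)-f_t(s)|\le2n^{4\e}$. On $\Omega_n$ we also have
$|Y(s)|^2/(2R(t))\le n^{4\e}$. By \eqref{eq:flat} and \eqref{eq:Omega}, it follows that
\begin{equation}\label{eq:macro}
 U(t,y-\kappa)-n^{-K}\le u(t,y)\le U(t,y+\kappa)+n^{-K}\qquad\text{for all }y>0 .
\end{equation}

Let $y_1:=n^{1/2+2\e}$. On $\Omega_n$, both $|W|$ and $|B|$ stay below $y_1$ up to time
$s_0$. Hence for $y\ge y_1$,
\[
 1-u(t,y)\le n^{-K}\wedge\Pr\Big(\sup_{s\le n^2}|W(s)|\ge y\Big),
\]
and similarly for $1-U(t,y)$. For large $K$, these tails contribute at most $1$ to each of
$g$, $\hg=\int(1-U)\,dy$ and $m_2=2\int y(1-U)\,dy$. On $[0,y_1]$ the curvature factor in
\eqref{eq:g} contributes at most $Cy_1^2/n\le\kappa$. With \eqref{eq:macro} we conclude that
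\begin{equation}\label{eq:ghat}
 |g(t)-\hg(t)|\le C\kappa,\qquad m_2(t)\le2n^{1+4\e}.
\end{equation}

\medskip\noindent\textbf{Step 2: comparison near the boundary.}
Now let $t\in[T(n),T(2n)]$, and put $h:=n^{1/4}$ and $\delta:=n^{-1/5}$. By
Lemma~\ref{lem:noise} and \eqref{eq:flat}, on $\Omega_n$ we have, for all $s\le h$,
\[
 y+W(s)\le|(R(t)+y)e_1+Y(s)|-R(t-s)\le y+\delta+W(s).
\]
Apply the Markov property at time $h$ in \eqref{eq:u}, and use the monotonicity of $u$. This
gives
\begin{equation}\label{eq:Theta}
 \Theta(y)-n^{-K}\le u(t,y)\le\Theta(y+\delta)+n^{-K},\qquad
 \Theta(y):=\Ex\big[u(t-h,y+W(h));\,\sigma_y>h\big].
\end{equation}
For $0<z\le n^{1/6}$, both $(wz)^{1/2}$ and $(w^2h)^{1/4}$ are at most $n^{-1/7}$. So
\eqref{eq:macro} and \eqref{eq:reg} yield
\[
 u(t-h,z)=2\hv(t)z+O\big(w\kappa+wn^{-1/7}z\big).
\]
If $y\le2n^{1/7}$, then $y+W(h)\le n^{1/6}$ on $\Omega_n$, and the contribution of
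$\Omega_n^c$ is negligible by Cauchy--Schwarz. Using \eqref{eq:kill} and $\hv\le Cw$, we get
\[
 \Theta(y)=2\hv(t)H(y)+O\big((1+y)\,w\kappa\,n^{-1/8}\big).
\]
Note that $w\kappa n^{-1/8}$ and $w\delta$ are both at most $n^{-1/2-1/9}$. From
\eqref{eq:Theta} and \eqref{eq:H} we deduce
\begin{equation}\label{eq:micro}
 u(t,y)=2\hv(t)H(y)+O\big((1+y)\,n^{-1/2-1/9}\big)\qquad\text{for }0<y\le n^{1/7},
\end{equation}
uniformly in $t$ and $y$. Integrate this against $k_{R(t)}$. By \eqref{eq:k} the range
$y>n^{1/7}$ is negligible, and \eqref{eq:H} gives
\begin{equation}\label{eq:vhat}
 v(t)=\hv(t)+O\big(n^{-1/2-1/9}\big).
\end{equation}
Since $\hv$ is continuous, \eqref{eq:micro} and \eqref{eq:vhat} also hold for left limits
at times in $(T(n),T(2n)]$. For $\tau_k$ in this interval, $p_k$ is an average of
$u(\tau_k^-,y)$ over $0<y\le C/n$. Hence \eqref{eq:H0} and \eqref{eq:micro} give
$p_k=\sqrt2\,\hv(\tau_k)+O(n^{-1/2-1/9})$. Together with \eqref{eq:vhat}, this proves
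\eqref{eq:layer:p}.

\medskip\noindent\textbf{Step 3: excluding bursts.}
Apply \eqref{eq:entropy} on $I:=[T(n),T(2n)]$. By \eqref{eq:window}, \eqref{eq:ghat} and
\eqref{eq:vhat},
\[
 \int_I(2\hv\hg-1)^2\,dt
 \le Cn^{1+4\e}\big(\log n+w\,n^{-1/2-1/9}\,n^{3/2+\e}\big)\le Cn^{3/2-1/9+6\e}.
\]
The same estimates give $|vg-\hv\hg|\le Cn^{-1/9+\e}$ on $I$. By Cauchy--Schwarz,
\[
 \int_I|2vg-1|\,dt\le Cn^{3/2-1/18+7\e/2}+Cn^{3/2-1/9+2\e}\le n^{3/2-1/20}.
\]
This is \eqref{eq:layer:g}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}*}\label{sec:proof}

We keep $\e=10^{-3}$, and write $R=R(t)$ and $S=S(R(t))$. All statements hold almost
surely as $t\to\infty$.

Let $\bar R(t):=\int_0^tv$. Lemma~\ref{lem:noise}, with $t'$ fixed and
$\eta=\bar R(t)^{-1/2}$, gives $R=\bar R+O(\bar R^{1/2})$. Since $v\,dt=d\bar R$, for each
$\alpha\ge0$ we get
\begin{equation}\label{eq:chain}
 \int_0^tR(s)^\alpha v(s)\,ds=\frac{R^{\alpha+1}}{\alpha+1}\big(1+O(R^{-1/2})\big).
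\end{equation}

Define the absolutely continuous function $\Gamma(t):=\sqrt2\int_0^tv\,a\,ds$. By
\eqref{eq:flux} and \eqref{eq:layer:p},
\[
 G(t)=\Gamma(t)+\int_0^t\big(\sqrt2\,v(s^-)-1\big)\,dM(s)+O\big(R^{d-1/2-1/9}\big).
\]
By \eqref{eq:mart}, the stochastic integral is $O(R^{d/2+1/10})$. Since $d\ge2$, it is
absorbed by the last term. Thus
\begin{equation}\label{eq:Gamma}
 \Gamma/S=g+O\big(R^{1/2-1/9}\big).
\end{equation}

We now eliminate the speed, as in Section~\ref{sec:heur}. Since $\Gamma'=\sqrt2v^2S$,
\begin{equation}\label{eq:square}
 (\Gamma^2)'=\sqrt2\,vS^2+\sqrt2\,vS^2\Big(\frac{2v\Gamma}S-1\Big).
\end{equation}
By \eqref{eq:Gamma} and Proposition~\ref{prop:apriori},
\[
 \frac{2v\Gamma}S-1=(2vg-1)+O\big(R^{-1/9+\e}\big).
\]
So Proposition~\ref{prop:apriori} and \eqref{eq:layer:g} bound the integral over
$[T(n),T(2n)]$ of the absolute value of the last term in \eqref{eq:square} by
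\[
 Cn^{-1/2+\e}\,n^{2d-2}\big(n^{3/2-1/20}+n^{3/2-1/9+2\e}\big)\le Cn^{2d-1-1/25}.
\]
Sum over dyadic $n\le R$, and apply \eqref{eq:chain} with $\alpha=2d-2$ to the first term
of \eqref{eq:square}. We obtain
\[
 \Gamma^2=\frac{\sqrt2}{2d-1}\,S^2R\,\big(1+O(R^{-1/25})\big).
\]
With \eqref{eq:Gamma}, this gives $g=\gamma R^{1/2}(1+O(R^{-1/25}))$, the first assertion.

Finally, sum \eqref{eq:layer:g} over dyadic $n\le R$ and use \eqref{eq:chain} again:
\[
 t=\int_0^t2vg\,ds+O\big(R^{3/2-1/20}\big)=\tfrac43\gamma R^{3/2}+O\big(R^{3/2-1/25}\big).
\]
This is the second assertion. \qed

\appendix
\section{Proof of Proposition~\ref{prop:noncrit}}\label{sec:app}

\begin{proof}[Proof of Part (a)]
By \eqref{eq:flux} and \eqref{eq:mart}, $\lambda G(t)\ge(1-\lambda-o(1))A(t)$. On the other
hand, for $t\ge1$ and $R=R(t)$,
\[
 G(t)\le\Ex\,V\Big(R+\sup_{s\le t}|Y(s)|\Big)-V(R)\le C\big(R^{d-1}\sqrt t+t^{d/2}\big).
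\]
Since $A(t)=V(R)-1$, it follows that $R\le C\sqrt t$ for large $t$.
\end{proof}

\begin{proof}[Proof of Part (b)]
Let $\bar v:=\limsup_{t\to\infty}v(t)\le C_0/2$, and set $q_0:=0$ and $\pi(0):=0$. Apply
Lemma~\ref{lem:compare} with $w=\bar v+\eta$ and $s_0=n$. Let $t\to\infty$, then
$n\to\infty$, and then $\eta\to0$. We obtain
\begin{equation}\label{eq:limsup}
 \limsup_{t\to\infty}u(t,y)\le q_{\bar v}(y)\quad(y>0),\qquad
 \bar v\le\lambda\bar v\,(1-\pi(\bar v)).
\end{equation}
By the monotonicity of $u$, the first bound gives $\limsup p_k\le\lambda\pi(\bar v)$. Since
$G\ge0$, \eqref{eq:flux} and \eqref{eq:mart} give $\limsup p_k\ge\lambda-1$. Hence
$\bar v>0$ and $\pi(\bar v)\ge1-1/\lambda$. The second bound in \eqref{eq:limsup} is then
the reverse inequality, so $\bar v=v_\lambda$.

Choose $t_j\to\infty$ with $v(t_j)\to v_\lambda$. By \eqref{eq:k} and \eqref{eq:balance},
\[
 \int_0^\infty u(t_j,y)\Phi(y)\,dy\longrightarrow\int_0^\infty q_{v_\lambda}(y)\Phi(y)\,dy .
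\]
In view of \eqref{eq:limsup}, $u(t_j,\cdot)\to q_{v_\lambda}$ in $L^1(\Phi\,dy)$. These
functions are monotone and bounded by $1$. The limit is continuous on $(0,\infty)$, is at
least $\pi(v_\lambda)>0$ there, and tends to $1$. So the convergence is uniform on
$[\eta,\infty)$ for each $\eta>0$, and for large $j$,
\begin{equation}\label{eq:seed}
 u(t_j,y)\ge(1-\eta)\,q_{v_\lambda}(y-\eta)\qquad\text{for all }y .
\end{equation}

We show that a bound of this form persists. Fix $w\in(0,v_\lambda)$. By \eqref{eq:balance},
$\lambda\int q_w\Phi>w$, so we may choose $\eta>0$ such that
\[
 \lambda(1-\eta)\int_0^\infty q_w(y-2\eta)\Phi(y)\,dy-\eta>w_1:=\frac w{1-\eta}.
\]
Fix a large $j$, let $t\ge t_j$, and suppose that $v\ge w_1$ on $[t_j,t)$. By
Lemma~\ref{lem:noise}, $\Delta_t(s)\ge ws-\eta$ for all $s\le h:=t-t_j$. The Markov
property, \eqref{eq:flat} and \eqref{eq:seed} give
\begin{align*}
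 u(t,y)&\ge(1-\eta)\,\Ex\big[q_w(y-2\eta+W(h)+wh);\ y-2\eta+W(s)+ws>0\text{ for all }s\le h\big]\\
 &=(1-\eta)\,q_w(y-2\eta).
\end{align*}
By \eqref{eq:k} and the choice of $\eta$, it follows that $v(t)>w_1$. Since $v$ is
right-continuous, it never falls below $w_1$ after time $t_j$. As $w<v_\lambda$ was
arbitrary, $v(t)\to v_\lambda$, and Lemma~\ref{lem:noise} gives $R(t)/t\to v_\lambda$. The
behavior of $v_\lambda$ as $\lambda\downarrow1$ follows from $\pi(w)\sim\sqrt2w$.
\end{proof}

\end{document}
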